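\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Spanning bipartite quadrangulations of triangulations\\ with logarithmic edge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a triangulation of a surface of Euler genus $g$ has a spanning bipartite quadrangulation whenever its edge-width is at least $C\log(g+1)$, where $C$ is an absolute constant. The logarithmic order cannot be lowered. This answers a question of K\"undgen and Ramamurthi for every surface. The answer was previously known for the projective plane and for Eulerian triangulations.
\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a closed connected surface and $g$ is its Euler genus. Embedded graphs may have parallel edges but no contractible loops. A cellular embedding is a \textit{triangulation} if all facial walks have length $3$, and a \textit{quadrangulation} if they all have length $4$. Its \textit{edge-width} is the least length of a noncontractible cycle. A \textit{weak $2$-coloring} gives each vertex one of two colors so that no face is monochromatic.

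\begin{que}[K\"undgen and Ramamurthi {\cite[Question 11.4]{KR}}]\label{Q}
Does every surface $\Sigma$ have a constant $c(\Sigma)$ such that all triangulations of $\Sigma$ of edge-width at least $c(\Sigma)$ are weakly $2$-colorable?
\end{que}

Deleting the monochromatic edges of a weak $2$-coloring gives the following reformulation.

\begin{prop}[see {\cite[Proposition 7]{NNO}}]\label{equiv}
A triangulation is weakly $2$-colorable exactly when it contains a spanning bipartite quadrangulation.
\end{prop}

Two cases of Question \ref{Q} have been settled. The first is that of \textit{Eulerian} triangulations, in which all degrees are even. K\"undgen and Thomassen \cite{KT} treated the projective plane and the torus, and the result for all surfaces is as follows.

\begin{thm}[Nakamoto, Noguchi and Ozeki \cite{NNO}]
On each surface, every Eulerian triangulation of sufficiently large edge-width has a spanning bipartite quadrangulation.
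\end{thm}

The second case allows odd degrees but concerns a single surface.

\begin{thm}[Noguchi \cite{No}]\label{pp}
The simple triangulations of the projective plane with no spanning bipartite quadrangulation are those obtained from $K_6$ by pasting quasi-Eulerian plane triangulations into its faces. In particular, edge-width at least $4$ forces such a quadrangulation.
\end{thm}

Enami \cite{En} surveys these results and studies even triangulations in higher dimensions. We answer Question \ref{Q} in full and determine the order of growth of the least possible $c(\Sigma)$. Logarithms are to base $2$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every triangulation of a surface of Euler genus $g\ge1$ with edge-width at least $C\log(g+1)$ has a spanning bipartite quadrangulation.
\end{thm}

\begin{thm}\label{lower}
There is a constant $C'>0$ such that every surface of sufficiently large Euler genus $g$ has a simple triangulation of edge-width at least $C'\log g$ with no spanning bipartite quadrangulation.
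\end{thm}

Theorem \ref{main} has the following consequences. The last assertion extends the bound on bipartite subgraphs in \cite{No} from the projective plane to all surfaces, for large edge-width.

\begin{cor}\label{cor}
If a graph $G$ is embedded in a surface of Euler genus $g\ge1$ with edge-width at least $C\log(g+1)$, then its vertices can be $2$-colored with no monochromatic triangle. If $G$ is a triangulation, then its largest bipartite subgraph has exactly $\frac23|E(G)|$ edges.
\end{cor}

The proof of Theorem \ref{main} has four parts. We find a subgraph that cuts $\Sigma$ into triangles with long, well separated sides; only here does the genus matter. We contract along this subgraph until every side has bounded length. A coloring of the sides then extends into a triangle as soon as one linear inequality holds. Finally we satisfy all these inequalities at once by rounding a flow.

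Several ingredients have precedents. Our contractions generalize the $4$-, $6$- and $\{5,5\}$-contractions used in \cite{No}. Bang, Dvo\v r\'ak, Heath and Lidick\'y \cite{BDHL} used flows with prescribed homology to $3$-color even-faced graphs of edge-width $\Omega(g\log g)$ on orientable surfaces. Lemma \ref{round} is a variant of the known lifting of modular flows to integer flows, as in \cite{CLLZ}. Postle and Thomas \cite{PT} obtained logarithmic edge-width bounds for other coloring problems by a different method.

\section{Preliminary}

We follow \cite{MT} for graphs on surfaces. Homology is taken modulo $2$. A vertex is \textit{even} or \textit{odd} according to its degree.

\subsection{Triangulations and contractions}

\begin{lem}[{\cite[Lemma 17]{NNO}}]\label{ext}
In a plane triangulation, parallel edges allowed, any nonmonochromatic $2$-coloring of one face extends to a weak $2$-coloring.
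\end{lem}

Let $G$ be a triangulation of a nonspherical surface with edge-width at least $4$. It is \textit{clean} if it is simple and every $3$-cycle bounds a face. In that case the neighborhood $N(v)$ of each vertex induces a cycle of length at least $4$.

To \textit{clean} $G$, repeatedly delete the interior of a nonfacial $3$-cycle, or delete the interior of a $2$-cycle and identify its two edges. This does not decrease the edge-width. By Lemma \ref{ext}, a weak $2$-coloring of the result extends to $G$.

We use two \textit{moves} on a clean triangulation.
\begin{itemize}
\item $E(v,u)$, where $v$ is even and $u\in N(v)$: contract every second edge around $v$, starting with $vu$.
\item $O(v,u;w)$, where $v,w$ are adjacent and odd and $u\in N(v)\setminus\{w\}$: an even number of edges leave $\{v,w\}$, in a natural cyclic order; contract every second one, starting with $vu$.
\end{itemize}
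After the contraction we collapse the faces of length $2$ and clean. We apply a move only when the contracted graph has edge-width at least $4$.

\begin{lem}\label{move}
Let $G'$ be obtained from $G$ by a move.
\begin{itemize}
\item[(i)] The contracted edges form a star centered at $v$, or disjoint stars centered at $v$ and $w$. No neighbor of $u$ other than $v$ is merged with $u$.
\item[(ii)] If $G'$ has a weak $2$-coloring, then so does $G$.
\item[(iii)] Each cycle used in the cleaning passes through a vertex created by the contraction. If the ends of a walk survive, then the images of its surviving vertices form a walk, possibly with repetitions. In particular, the surviving images of a connected set are connected.
\end{itemize}
\end{lem}

\begin{proof}
A common neighbor of $v$ and $w$ is joined to them by consecutive edges of the cyclic order, so the stars are disjoint. Two leaves of one star are not consecutive around its center, so they are nonadjacent. Thus no loop arises, and (i) holds.

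For (ii), first undo the cleaning. Then give the leaves of each star the color of the merged vertex, and give its center the other color. Every face at a center contains a contracted edge, which is now bichromatic. All other faces keep their colors.

For (iii), a cycle of length at most $3$ that avoids the new vertices was a face and remains one. A walk enters and leaves a deleted disk through its boundary, whose vertices are pairwise adjacent.
\end{proof}

\subsection{Dual graphs of near-triangulations}

We use the Gallai--Edmonds theorem in the following form (see \cite[Theorem 2.2.3]{Di}). A graph of even order with no perfect matching has a vertex set $X_0$ whose deletion leaves at least $|X_0|+2$ components, all factor-critical. A factor-critical graph has odd order, and it is nonbipartite unless it is a single vertex.

Let $\Delta$ be a simple plane graph with outer cycle $u_1\cdots u_n$, where $n\ge6$. Assume that its inner faces are triangles and that each of its $3$-cycles bounds a face. A path is \textit{inner} if none of its internal vertices is on the outer cycle. We call $\Delta$ \textit{wide} if every inner path between nonconsecutive $u_i,u_j$ has length greater than $25n$.

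Put $e_i=u_iu_{i+1}$. For a $2$-coloring of the outer cycle, let $y_i=2$ if $e_i$ is monochromatic, and $y_i=-1$ otherwise.

\begin{lem}\label{face}
If $\Delta$ is wide, then there are $s_1,\dots,s_n\in\{0,1,-1\}$ such that every $2$-coloring of the outer cycle with
\[
\Big|\sum_i s_iy_i\Big|\le 5+|\{i: s_i=0,\ y_i=-1\}|
\]
extends to $\Delta$ with no monochromatic inner face.
\end{lem}

\begin{proof}
Let $f_i$ be the inner face on $e_i$. These faces are distinct.

\smallskip\noindent\textit{Main faces.}
Let $Y$ be a set of at most $25n$ edges. A \textit{face of $Y$} means an inner face of the union of $Y$ and the outer cycle. Let $Q_i$ be the inner $u_i$--$u_{i+1}$ path in $Y\cup\{e_i\}$ that bounds the largest disk with $e_i$; possibly $Q_i=e_i$.

Since $\Delta$ is wide, the $Q_i$ form a cycle, and no path of $Y$ inside this cycle joins two of its vertices. Hence one face of $Y$ inside the cycle is incident with all its edges. We call it the \textit{main face}. No other face is incident with three of the $u_i$, so enlarging $Y$ can only shrink the main face. Moreover:
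\begin{itemize}
\item[(M1)] if $f_i$ is not in the main face, then $Q_i$ has at least two edges, all in $Y$;
\item[(M2)] no sequence of adjacent triangles outside the main face joins $f_i$ to $f_j$ for $i\ne j$.
\end{itemize}

\noindent\textit{Barriers.}
Let $\Delta^*$ be the dual graph on the inner faces. For a set $D$ of inner faces, let $\delta D$ be the set of edges lying in exactly one of them. Consider $X\subseteq V(\Delta^*)$ such that all components of $\Delta^*-X$ are factor-critical. The \textit{defects} of $X$ are:
\begin{itemize}
\item the edges between two triangles of $X$, each of \textit{cost} $2$;
\item the components $D$ with more than one triangle, each of cost $|\delta D|-3$.
\end{itemize}
The latter cost is even and positive, because $|\delta D|$ is odd and every $3$-cycle is facial. Let $\kappa(X)$ be the total cost, and call $X$ a \textit{barrier} if $\kappa(X)\le2n$.

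For a barrier $X$, let $W_X$ consist of the defect edges and of $\delta D$ for all defect components $D$. Then $|W_X|\le\frac52\kappa(X)\le5n$. Let $\sigma_X$ be $1$ on $X$ and $-1$ on the other triangles. Each face of $W_X$ is a defect component, or else $\sigma_X$ alternates between adjacent triangles in it. Call $X$ \textit{alternating} if the latter holds for the main face of $W_X$.

\smallskip\noindent\textit{The coefficients.}
For alternating barriers $X,X'$, the product $\sigma_X\sigma_{X'}$ is constant on the main face of $W_X\cup W_{X'}$. Fix one alternating barrier, if there is one, and let $\varepsilon(X)$ be this constant for $X$ and the fixed barrier. Comparing on the main face of the union of all three edge sets shows that the constant for $X,X'$ is $\varepsilon(X)\varepsilon(X')$.

An edge is \textit{near} $e_i$ if it lies in a closed disk bounded by $e_i$ and an inner path of length at most $10n$. Suppose that some alternating barrier $X_i$ has no edge of $W_{X_i}$ near $e_i$. Then choose one and put $s_i=\varepsilon(X_i)\sigma_{X_i}(f_i)$. If there is none, put $s_i=0$.

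\smallskip\noindent\textit{A coloring that does not extend.}
Let $m$ be the number of monochromatic $e_i$ in such a coloring, and delete the corresponding $f_i$ from $\Delta^*$. The remaining graph has even order, since $|V(\Delta^*)|\equiv n\equiv m\pmod 2$. It has no perfect matching. Indeed, the edges dual to one, together with the monochromatic $e_i$, would meet each triangle once. The other edges would form a connected bipartite graph whose bipartition extends the coloring.

Take $X_0$ from the Gallai--Edmonds theorem, and add the $m$ deleted faces to obtain $X$. Then $\Delta^*-X$ has $h\ge|X|-m+2$ components. Let $n_X=|\{i:f_i\in X\}|$. Counting the edges of the triangles in $X$ gives
\[
\kappa(X)=3|X|-3h-n_X+(n-n_X)\le 3m-6+n-2n_X .
\]
Also $\sum_i\sigma_X(f_i)y_i=3m+n-2n_X$. Therefore
\begin{equation}\label{viol}
\sum_i\sigma_X(f_i)y_i-\kappa(X)\ge6 .
\end{equation}
In particular $X$ is a barrier.

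Suppose that the main face of $W_X$ is a defect component $D$. If $f_i\in D$, then $\sigma_X(f_i)y_i=1$ and $e_i\in\delta D$. Otherwise $\sigma_X(f_i)y_i\le2$ and $Q_i\subseteq\delta D$ has at least two edges. Hence the sum in (\ref{viol}) is at most $|\delta D|\le\kappa(X)+3$, a contradiction. So $X$ is alternating.

Let $\kappa_i$ be the total cost of the defects of $X$ that contribute an edge near $e_i$ to $W_X$. No defect is counted for two indices: add the two paths witnessing nearness to $W_X$ and apply (M2). Thus $\sum\kappa_i\le\kappa(X)$. If $s_i=0$, then $\kappa_i\ge2$ by the definition of $s_i$.

Now let $s_i\ne0$ and $\sigma_X(f_i)\ne\varepsilon(X)s_i$. We claim that $\kappa_i\ge4$. The face $f_i$ is outside the main face of $W_X\cup W_{X_i}$. The path $Q_i$ given by (M1) has at most $10n$ edges, so they are all near $e_i$, and hence all in $W_X$.

If $\kappa_i<4$, then these edges come from a single defect of cost $2$. This must be a component $D$ bounded by a $5$-cycle through $u_i$ and $u_{i+1}$. By wideness, both $u_i$--$u_{i+1}$ paths of this cycle are inner. So $D$ lies in a disk bounded by $e_i$ and one of these paths. This disk contains no edge of $W_{X_i}$, not even $e_i$, so $\sigma_{X_i}$ alternates on it. Then $D$ is bipartite, a contradiction.

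Since $|y_i|\le2$, we obtain
\[
\sigma_X(f_i)y_i-\kappa_i\le\varepsilon(X)s_iy_i
\]
for every $i$. The left side is at most $-1$ when $s_i=0$ and $y_i=-1$. Summing and using (\ref{viol}) shows that the coloring violates the inequality in the lemma.
\end{proof}

\subsection{A rounding lemma}

\begin{lem}\label{round}
Let $M$ be an integer matrix in which the absolute values in each column sum to at most $2$. Call a column \emph{short} if this sum is $1$. If $r$ is an integer vector with $Mr\equiv0\pmod3$, then there is an integer vector $z\equiv r\pmod 3$ with $Mz=0$, with $|z_j|\le5$ for all $j$, and with $|z_j|\le2$ for all short columns $j$.
\end{lem}

\begin{proof}
Ignore zero columns. Regard the rows as vertices and the columns that are not short as edges or loops. Call such a column \textit{negative} if its sum is nonzero. We may assume that this graph is connected.

Let $I_j$ be $\{0\}$, $[-2,1]$ or $[-1,2]$ according as $r_j\equiv0,1$ or $2\pmod3$. Let $w$ be a vertex of the polytope $\{w\in\prod I_j: Mw=0\}$, which contains $0$. Call a column \textit{free} if $w_j$ is not an end of $I_j$.

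The free columns are linearly independent. By the congruence, no row meets them in just one entry $\pm1$. Hence they form disjoint cycles, each with an odd number of negative columns. Going around such a cycle gives $2(w_j-r_j)\equiv0\pmod3$, so $w_j$ is the midpoint of $I_j$.

Change the entries on each cycle by $\pm\frac32$ so that all its rows but one stay balanced. That row acquires an error $\pm3$, whose sign we may choose. If the number of cycles is odd, then some short column has $w_j\ne0$. For otherwise the sum of all rows of $Mw=0$ shows that an even number of negative columns have $w_j\notin\mathbb Z$. In this case move one such $w_j$ to the other end of $I_j$, creating one more error $\pm3$.

There is now an even number of errors. Pair them by edge-disjoint paths in a spanning tree. Add $\pm3$ along each path so that its internal rows stay balanced. At least one end of each path has an error of free sign, so the signs can be chosen to cancel all errors.
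\end{proof}

\subsection{Frames}

In this subsection $g\ge2$ and $G$ is a simple triangulation of $\Sigma$. A tilde denotes the lift to the universal cover, which is a plane. Unless stated otherwise, distances are measured in $\tilde G$, and different lifts count as different objects.

An \textit{$\ell$-frame} is a subgraph $K$ of $G$ made of disjoint trees, called \textit{clusters}, and paths of length $\ell$, called \textit{links}. Each link meets the clusters exactly in its ends. We require:
\begin{itemize}
\item[(F1)] in $\tilde G$, distinct clusters are at distance at least $\ell$, so are distinct links, and the ends of each link lie in distinct clusters;
\item[(F2)] every face of $K$ is a disk.
\end{itemize}
By (F1), links are geodesics, and the vertex $v_j$ of a link $v_0\cdots v_\ell$ is at distance exactly $j$ from the cluster of $v_0$. A link is at distance at least $\ell/2$ from each cluster that it does not meet.

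Let $\Gamma$ be the embedded graph obtained by contracting each cluster and replacing each link by an edge. The frame is \textit{triangular} if $\tilde\Gamma$ is a simple triangulation of the plane in which every $3$-cycle bounds a face.

\begin{lem}\label{oneface}
For each $\lambda\ge21$ there is $C_\lambda$ such that, if $G$ has edge-width at least $C_\lambda\log g$, then $G$ has a $\lambda$-frame with one face. Moreover, $\Gamma$ is bipartite with minimum degree at least $2$, all vertices in one of its classes have degree $2$, and $\tilde\Gamma$ is simple.
\end{lem}

\begin{proof}
Put
\[
L=6\lambda,\quad a=2L+2,\quad t=4\lambda,\quad r=a+t,\quad s=3r+2,\quad \mu=5(s+a),\quad H=108\mu ,
\]
and take $C_\lambda$ much larger than $H$.

\smallskip\noindent\textit{Step 1: short arcs.}
A set in $\tilde G$ is \textit{$h$-enclosed} if it avoids the unbounded face of some closed walk of length at most $h$. Distinct translates of an $(H+2)$-enclosed set are at distance more than $L$. Indeed, the translated walks are far apart, and neither surrounds the other since they surround equally many vertices.

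Call a path of $G$ \textit{large} if its lift is $(H+2)$-enclosed but not $H$-enclosed. In an infinite path of $\tilde G$, the shortest initial segment that is not $H$-enclosed is the lift of a large path.

Take a maximal family $\mathcal U$ of large paths at pairwise distance more than $L$. Let $Y$ be the set of vertices within distance $L$ of $\mathcal U$. By maximality, $G-Y$ has no noncontractible cycle. So every closed curve missing $G[Y]$ is contractible, and some component of $G[Y]$ is cellularly embedded. Discard the members of $\mathcal U$ outside this component.

Extend $\mathcal U$ by breadth-first search to a spanning forest of the component. Then add edges of the component to obtain a cellular subgraph with one face. Each added edge and its two forest paths form a walk of length at most $2L+1$ with both ends on $\mathcal U$.

Let $R$ be the bordered surface obtained by cutting $\Sigma$ along $\mathcal U$, with the length metric in which all faces are unit equilateral triangles. After a small perturbation, these walks become disjoint proper arcs of length at most $a$ that cut $R$ into a disk. They form a basis of $H_1(R,\partial R)\cong H_1(\Sigma,\mathcal U)$.

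\smallskip\noindent\textit{Step 2: sparsity.}
We claim the following.
\begin{itemize}
\item[(S)] No multigraph of cycle rank $\rho\ge1$ with at most $9\rho$ edges has a map to $R$ that is injective on $H_1$ and sends each edge to a path of length at most $\mu$.
\end{itemize}
Otherwise, replace these paths by walks with at most $3\mu$ edges. A minimal subgraph $Q$ of their union that carries a $\rho$-dimensional subspace of $H_1(R)$ has cycle rank $\rho$. It injects into $H_1(R)$ and has at most $27\mu\rho$ edges. View $R$ as a subsurface of $\Sigma$, and let $\nu$ be the dimension of the kernel of $H_1(Q)\to H_1(\Sigma)$.

If $\nu\ge\rho/2$, then one of the $\nu+1$ faces of $Q$ in $\Sigma$ has a cycle of length at most $108\mu=H$ in its boundary. This cycle bounds a disk in $\Sigma$ but not in $R$. So a member of $\mathcal U$ is $H$-enclosed, a contradiction.

If $\nu<\rho/2$, then $Q$ has a subgraph of cycle rank $\rho'>\rho/2$ that injects into $H_1(\Sigma)$. Thus $\rho'\le g$, and the subgraph has at most $54\mu\rho'$ edges. Such a graph has a cycle of length $O(\mu\log g)$; compare \cite{BS}. To see this, repeatedly delete vertices of degree at most $1$, and paths or cycles of more than $54\mu$ edges whose internal vertices have degree $2$. Fewer than $\rho'$ deletions of the second kind occur, and each lowers the rank by at most $1$. What remains has a component that is a short cycle or a subdivision of a multigraph of minimum degree at least $3$ on at most $2g$ vertices. Such a multigraph has girth $O(\log g)$. The cycle found is noncontractible in $\Sigma$, a contradiction. This proves (S).

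\smallskip\noindent\textit{Step 3: moving the arcs apart.}
In this step distances are measured in the universal cover of $R$. The lifted arcs cut it into \textit{tiles}, which are arranged as a tree. Each arc of $R$ gives two \textit{sides} of a fixed tile $D$.

Initially all arcs are \textit{active}. Join two active sides of $D$ if their distance is at most $s$, and call the resulting components \textit{groups}. Let $J$ be the multigraph whose vertices are the groups and whose edges are the active arcs.

A \textit{thread} is a trail $\alpha_1,\dots,\alpha_h$ in $J$ whose internal vertices have degree $2$. Lift it so that consecutive arcs form a group on a common tile. The thread is \textit{long} if some $\alpha_m$ is at distance at least $s$ from both $\alpha_1$ and $\alpha_h$. If it is not long, then $\alpha_1$ and $\alpha_h$ are at distance at most $3s+2a$.

If there is an active arc, then $J$ has a vertex of degree $1$ or a long thread. Suppose not, and take a component of $J$.
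\begin{itemize}
\item If it is a cycle, then it gives a closed curve of length at most $\mu$ that crosses one arc an odd number of times. This contradicts (S).
\item Otherwise suppress its vertices of degree $2$, leaving $e$ edges and cycle rank greater than $e/3$. Replace each remaining group by a spanning tree on its sides. The resulting graph has at most $3e$ edges. Place its vertices just inside $D$, at the midpoints of the sides, and realize its edges by paths of length at most $\mu$. The image of a cycle has odd intersection with each arc of the threads that it uses. This again contradicts (S).
\end{itemize}

For a group $\mathcal G$ with one or two sides, choose a compact polyhedron $N\subseteq D$. It should contain all points of $D$ within distance $r$ of $\mathcal G$, and none at distance more than $r+1$. The other sides that meet $N$ are inactive. Let $z_{\mathcal G}$ be the sum of the frontier of $N$ in $D$ and of the parts $\beta\cap N$ for the sides $\beta$ that meet this frontier. The boundary of $N$ shows that $z_{\mathcal G}$ is a relative cycle, homologous to the sum of the arcs in $\mathcal G$ and some inactive arcs. Its points have distance between $t=r-a$ and $r+1$ from $\mathcal G$.

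Repeat one of the following operations until no arc is active.
\begin{itemize}
\item For a vertex $\mathcal G$ of degree $1$, record $z_{\mathcal G}$, \textit{mark} its side, and deactivate its arc.
\item For a long thread, record $z_{\mathcal G}$ for each of its $h-1$ internal groups and mark their sides. Also record $\alpha_m$, called its \textit{middle arc}. Then deactivate $\alpha_1,\dots,\alpha_h$.
\end{itemize}
By induction, the recorded cycles form a basis of $H_1(R,\partial R)$. Every arc has a marked side. Two marked sides of a tile are at distance more than $s$ unless they were marked as one group. Hence each $z_{\mathcal G}$ is at distance at least $t$ from all marked sides of its tile, and from the other cycles $z_{\mathcal G'}$ in that tile.

We claim that distinct recorded cycles are at distance at least $t$. Suppose that a shorter path joins lifts $z,z'$ of two of them. Let $\beta_1,\dots,\beta_j$ be the lifted arcs separating their tiles, in order. If $z$ is a middle arc, choose its tile so that $\beta_1=z$, and similarly for $z'$. Then $j\ge1$, and the path meets every $\beta_i$.

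Call $\beta_i$ \textit{inward} if its side toward $z$ is unmarked, and \textit{outward} if its side toward $z'$ is unmarked. Then $\beta_1$ is inward or equals the middle arc $z$, and $\beta_j$ is outward or equals the middle arc $z'$. These conditions exclude $j=1$. So there are $i<i'$ such that $\beta_i$ is inward or middle, $\beta_{i'}$ is outward or middle, and the arcs between them have both sides marked.

Consecutive arcs among $\beta_i,\dots,\beta_{i'}$ are marked sides of one tile at distance less than $t$. They therefore form a marked group. So these arcs run along one recorded thread and include its middle arc and one of its ends. Those two arcs are at distance at least $s>t$, a contradiction.

\smallskip\noindent\textit{Step 4: the frame.}
Define the \textit{depth} of a vertex to be its distance in $G$ from $\mathcal U$. Replace each recorded cycle by a homologous sum of edges of the triangles that it meets. This sum lifts to a set of diameter at most $3\mu$. It decomposes into contractible closed walks and walks with both ends on $\mathcal U$.

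Cut the latter walks at all vertices of depth at most $2\lambda$, and join each cut vertex to $\mathcal U$ by a geodesic. A piece that is a single edge is trivial in $H_1(\Sigma,\mathcal U)$, since $4\lambda+1<L$. Every other piece may be taken to be an \textit{outer path} of depth at least $2\lambda$, extended by two geodesics of length $2\lambda$.

By multilinearity of the determinant, we can select one piece from each recorded cycle so that the selected pieces form a basis of $H_1(\Sigma,\mathcal U)$. The two ends of a selected piece lie on distinct lifts of members of $\mathcal U$, since its class is nonzero.

The clusters are the selected outer paths and spanning trees of the $\lambda$-neighborhoods of the members of $\mathcal U$. The links are the parts of the selected geodesics between depths $\lambda$ and $2\lambda$.

A path of length less than $\lambda$ between two links or outer paths avoids $\mathcal U$. If they came from different recorded cycles, then these cycles would be at distance at most $3\lambda+4<t$ in $R$. The two links of one piece are at distance at least $L-4\lambda$, and distinct translates of a piece are far apart. The remaining conditions in (F1) follow from the depths and from $L=6\lambda$.

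Since the pieces form a basis, $K$ is connected and $H_1(K)\to H_1(\Sigma)$ is an isomorphism. So $K$ has one face, and it is a disk by Euler's formula. Finally, repeatedly delete vertices of degree $1$ from $\Gamma$. The remaining outer paths form the required class of vertices of degree $2$.
\end{proof}

\begin{lem}\label{frame}
For each $\ell\ge1$, if $G$ has edge-width at least $C_{21\ell}\log g$, then $G$ has a triangular $\ell$-frame.
\end{lem}

\begin{proof}
Take $K$ from Lemma \ref{oneface} with $\lambda=21\ell$, and let $F$ be a face of $\tilde K$. The corresponding face of $\tilde\Gamma$ is bounded by a cycle. Otherwise, as $\tilde\Gamma$ has no leaves, that face would surround a translate of itself. Let $n\ge4$ be the length of this cycle.

Define $\theta:V(\partial F)\to\mathbb Z/n\lambda\mathbb Z$ to be constant on each cluster and to increase by $1$ along each edge of a link. By (F1), two vertices at distance $d<\lambda/2$ have $\theta$-values differing by at most $d$. Extend $\theta$ to the vertices of $F$ within distance $2\ell$ of $\tilde K$ by choosing a nearest vertex of $\partial F$. Across an edge, $\theta$ then changes by at most $4\ell+1$.

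These changes sum to $0$ around each triangle on which $\theta$ is defined, and to $n\lambda$ around $\partial F$. So the boundary of the union of the other triangles of $F$ contains a cycle $Z$ with nonzero sum. All vertices of $Z$ are at distance exactly $2\ell$ from $\tilde K$. For each cluster $U$ on $\partial F$, there is thus a geodesic of length $2\ell$ from $Z$ to a vertex of $\partial F$ within distance $5\ell$ of $U$. Choose one and call it a \textit{spoke}.

The new links are the middle $\ell$ edges of each old link and the halves of the spokes that meet $Z$. Add the remaining parts of links and spokes to the adjacent old clusters. Take $Z$ minus an edge as a new cluster. Do the same in all translates of $F$.

Each enlarged cluster lies within distance $10\ell$ of the old one and within distance $\ell$ of $\tilde K$. Each spoke lies within distance $7\ell$ of its old cluster, and its link is at distance at least $\ell$ from $\tilde K$. This gives (F1).

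The new $\tilde\Gamma$ arises by putting a vertex in each face and joining it to all vertices of that face. The old graph is simple and bipartite, and each of its edges has an end of degree $2$. Hence every new $3$-cycle is facial.
\end{proof}

\section{Proof of the main theorems}

We first shorten the sides of a frame. Put $k=405$.

\begin{lem}\label{short}
There is an absolute constant $\ell$ with the following property. Let $g\ge2$, and let $G$ be a clean triangulation of edge-width at least $\ell$ with a triangular $\ell$-frame. Then a sequence of moves turns $G$ into a triangulation $G'$ containing a cellular subdivision $K'$ of $\Gamma$ such that:
\begin{itemize}
\item each edge of $\Gamma$ becomes a path of length $k$ or $k+1$;
\item the part of $\tilde G'$ in each closed face of $\tilde K'$ is wide.
\end{itemize}
\end{lem}

\begin{proof}
Let $b$ be a large constant and $\ell=(k+3)b$. For each link $v_0\cdots v_\ell$, define the \textit{link blocks}
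\[
B_i=\{v_j: ib\le j\le(i+1)b\}\qquad(1\le i\le k+1).
\]
A \textit{corner block} is a cluster together with the nearest $b$ edges of each link at it. By (F1), any two blocks either are consecutive along a link or are at distance at least $b$.

We treat one block per \textit{stage}: first all corner blocks, then $B_1,\dots,B_{k+1}$ on each link in turn. The moves are made in $\Sigma$ and described in the cover. We identify each current vertex with the connected set of original vertices contracted to it.

Every stage, except those for the blocks $B_{k+1}$, produces one \textit{major} vertex. For a constant $c$ depending only on $k$, the following will hold.
\begin{itemize}
\item[(I1)] Between stages, every vertex that is not major has diameter at most $c$ in $\tilde G$.
\item[(I2)] Each vertex created in a stage lies within distance $c$ of its block, apart from any major vertex of a consecutive block that it contains.
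\item[(I3)] Distinct major vertices are never merged, except that the stage for $B_{k+1}$ may merge those of its two neighboring blocks.
\end{itemize}

We take $b$ much larger than $c$. This has two consequences. First, a path of at most three current edges either has diameter at most $20b$ in $\tilde G$, or stays within distance $20b$ of one cluster. It cannot join two translates of a vertex. So the edge-width stays at least $4$ and all moves are allowed.

Second, a major vertex from an earlier stage is never deleted by cleaning. Its block lies on a two-way infinite path of $\tilde K$ that follows a two-way infinite path of $\tilde\Gamma$. The images of the two halves on either side of the major vertex are disjoint and nonadjacent. A cycle of length at most $3$ surrounding that vertex would have to meet both. Similarly, a corner stage does not affect another corner block, since that block is joined to infinity far from the current one.

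\smallskip\noindent\textit{Two procedures.}
A stage has a \textit{base} vertex $p$ and at most one \textit{active} vertex $x$, which is adjacent to $p$. For a neighbor $y\ne p$ of $x$, to \textit{advance toward $y$} is to do the following.
\begin{itemize}
\item[(a)] If $x$ is even, apply $E(x,p)$. Afterward no vertex is active.
\item[(b)] If $x$ is odd and $y$ is even, apply $E(y,x)$. The merged vertex is active.
\item[(c)] If both are odd, apply $O(x,p;y)$. The vertex containing $y$ is active.
\end{itemize}
By Lemma \ref{move}(i), an active vertex remains distinct from and adjacent to $p$. If the cleaning deletes $x$, then no vertex is active. If it deletes $p$, then the responsible cycle passes through $x$ and through every surviving neighbor of $p$. In that case we rename $x$ as $p$, and no vertex is active.

To \textit{finish} $x$, repeat the following until $x$ is merged with $p$ or deleted. If $x$ is even, apply $E(x,p)$. Otherwise choose one of the two common neighbors $w$ of $p$ and $x$. Apply $E(w,p)$ if $w$ is even, and $O(x,p;w)$ if $w$ is odd.

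Finishing terminates, since each move lowers the number of vertices. It merges only vertices within two steps of $x$. Apart from $p$, it creates at most one vertex, in its last move. We call this vertex the \textit{remnant}; it consists of $w$ and some neighbors of $w$.

\smallskip\noindent\textit{A corner block $T$.}
Let $p$ be any vertex of $T$. We make two passes.

In the first pass, the other vertices of $T$ are \textit{waiting} until they are activated, merged or deleted. If no vertex is active, activate a waiting neighbor of $p$, and stop if there is none. If $x$ is active, advance toward a waiting neighbor of $x$. If it has none, abandon $x$.

An abandoned vertex stays adjacent to $p$ and never has a waiting neighbor. The surviving images of $T$ are connected, so no vertex is waiting at the end. All images of $T$, and all vertices created so far in this stage, are then equal or adjacent to $p$. Active vertices lie within distance $1$ of $T$, and $p$ lies within distance $2$.

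In the second pass, the waiting vertices are initially those of the cycle $N(p)$. We proceed as before, but always activate an end of the path formed by the waiting vertices. The first choice is arbitrary.

Throughout this pass, the waiting vertices form a connected subset of the cycle $N(p)$, and so do the waiting vertices together with $x$. Indeed, no waiting vertex can be merged with $p$. In (b) and (c) the new active vertex takes $y$ and the next vertex of the cycle. Cleaning preserves connectedness by Lemma \ref{move}(iii). So $x$ has a waiting neighbor until no vertex is waiting. At that point we finish $x$, if it exists.

The finishing does not delete $p$. A responsible cycle would consist of the remnant and original vertices, and would have to meet two distinct links at $T$. These are too far apart.

Now $p$ contains all surviving images of $T$ and lies within distance $6$ of $T$. It is the major vertex of $T$. The only other new vertex is the remnant, which has diameter at most $2$.

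\smallskip\noindent\textit{The blocks $B_1,\dots,B_k$.}
Let $p_0$ and $q$ be the major vertices at the two ends of the link. We construct major vertices $p_1,\dots,p_k$ forming a path $p_0p_1\cdots p_k$.

Before the stage for $B_i$, there is an induced path $Q$ from $p_{i-1}$ to $q$. Its internal vertices are images of vertices $v_j$ with increasing indices $j$, where $ib<j<\ell-b$. For $i=1$ this follows from Lemma \ref{move}(iii).

Let $p$ be the second vertex of $Q$, and remove $p_{i-1}$ from $Q$. We keep $Q$ starting at $x$ if a vertex is active, and at $p$ otherwise. Let $y$ be the second vertex of $Q$.
\begin{itemize}
\item While $y$ has index at most $(i+1)b$, activate $y$ if no vertex is active, and advance toward $y$ otherwise.
\item When the index exceeds $(i+1)b$, finish $x$ if it exists, always choosing $w\ne p_{i-1}$. Then put $p_i=p$.
\end{itemize}
After each move, replace $Q$ by an induced path in its image. Since $Q$ is induced, move (c) merges no later vertex of $Q$ with $p$. If $x$ is deleted, then the responsible cycle contains $p$ and meets $Q$. So $Q$ can always be maintained as stated.

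The vertex $p$ stays adjacent to $p_{i-1}$, also when it is renamed. The vertices toward which we advance are not adjacent to $p_{i-1}$, because $Q$ was induced. Hence $p_{i-1}$ is unchanged, except that it may be merged into the remnant in the last move. The finishing does not delete $p$, since a responsible cycle would contain both $p_{i-1}$ and a vertex of $Q$ beyond $B_i$.

\smallskip\noindent\textit{The block $B_{k+1}$.}
Keep $p=p_k$ as the base and continue along $Q$ in the same way, with no bound on the index. Stop if no vertex is active and $Q$ has at most one edge. Stop also if $q$ has been merged into the active vertex. If $x$ is active and $y=q$, finish $x$, always choosing $w\ne q$, and stop. In each case $p_k$ ends up equal or adjacent to $q$.

\smallskip\noindent\textit{The invariants.}
Suppose that, before a stage on a link, the nearby vertices that are not major have diameter at most $\delta$. The active vertex is built from vertices of $Q$ and their neighbors. The base absorbs only vertices within two further steps. No major vertex of an earlier stage is the center of a move.

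Thus everything newly merged lies within distance $5\delta+5$ of the block. A remnant that is not part of a major vertex has diameter at most $3\delta+2$. Distinct links are far apart, and each has only $k+1$ stages. This proves (I1)--(I3) with $c$ depending only on $k$.

\smallskip\noindent\textit{Conclusion.}
The paths $p_0p_1\cdots p_kq$, where possibly $p_k=q$, form a subdivision $K'$ of $\Gamma$. Deleting the vertices of a facial triangle of $\tilde\Gamma$ leaves a connected infinite graph. So the corresponding cycle of $\tilde K'$ has no part of $\tilde K'$ inside it, and it bounds a face. Each edge lies on two such cycles, so these are all the faces. Their lengths are at most $3k+3$.

Two nonconsecutive vertices on a facial cycle are at distance at least $b-2c$ in $\tilde G$. Every vertex inside the face has diameter at most $c$. Hence an inner path between them has length at least $(b-2c)/(c+1)$. This exceeds $25(3k+3)$ when $b$ is large.
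\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{equiv}, it suffices to find a weak $2$-coloring. We may assume that the triangulation $G$ is clean. Theorem \ref{pp} covers $g=1$, so let $g\ge2$. For $C$ large, Lemmas \ref{frame} and \ref{short} give $G'$ and $K'$. By Lemma \ref{move}(ii), it suffices to color $G'$.

Call the subdivided edges of $\Gamma$ the \textit{sides} of $K'$. We color all vertices of $\Gamma$ black. The rest of the coloring of $K'$ is specified by numbers $y_e\in\{2,-1\}$, where $2$ means that $e$ is monochromatic. These numbers define a coloring exactly when their sum is even on each side.

For each face $f$ of $K'$, Lemma \ref{face} gives coefficients $s_f(e)$ on its edges. For each side $S$ of $f$ we shall arrange a number $\varphi_f(S)$ with
\begin{equation}\label{approx}
\Big|\sum_{e\in S}s_f(e)y_e-\varphi_f(S)\Big|\le|\{e\in S: s_f(e)=0,\ y_e=-1\}| .
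\end{equation}
It then suffices to have $|\sum_S\varphi_f(S)|\le5$ for each $f$.

Let $S$ lie between faces $f$ and $f'$. Divide its edges into nine classes according to their \textit{type} $(s_f(e),s_{f'}(e))$. For a class $A$, the sum $Y_A=\sum_{e\in A}y_e$ can be any integer in $[-|A|,2|A|]$ congruent to $-|A|$ modulo $3$. This includes all such residues of absolute value at most $2$.

Let $A^*$ be a largest class, so $|A^*|\ge45$, and let $(\alpha,\beta)$ be its type. By symmetry assume that $\alpha\ne0$ or $\alpha=\beta=0$. Put $\tau=\alpha\beta$. If $\tau\ne0$, call a class \textit{opposed} when the product of the entries of its type is $-\tau$. If $\tau=0$, no class is opposed.

For an opposed class, $Y_A$ will be a variable with $|Y_A|\le2$. For every other class $A\ne A^*$, fix $Y_A\in\{0,-1,-2\}$. Such a class has at least $|Y_A|$ edges with $y_e=-1$.

Choose a sign $\sigma_A$ for each class. It is the first entry of the type if that entry is nonzero. Otherwise it is $\tau$ times the second entry if this product is nonzero, and it is $1$ in the remaining cases. We impose
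\[
\sum_A\sigma_AY_A=2z_S
\]
with an integer variable $z_S$. This ensures the required parity, and it determines $z_S$ modulo $3$. Every $z_S$ in that residue class with $|z_S|\le5$ can be realized by choosing $Y_{A^*}$, because $|Y_{A^*}|\le10+8\cdot2=26$. Define
\[
\varphi_f(S)=2|\alpha|z_S,\qquad
\varphi_{f'}(S)=2\tau\Big(z_S-\sum_{A\text{ opposed}}\sigma_AY_A\Big).
\]

We check (\ref{approx}). Consider a face for which the entry of $A^*$ is nonzero. The difference in (\ref{approx}) comes only from classes whose entry for that face is zero. Each contributes at most $|Y_A|$, which is covered by its own edges with $y_e=-1$. Now consider a face for which the entry of $A^*$ is zero. There $\varphi=0$ and the difference is at most $16$. The class $A^*$ has at least $(90-26)/3>16$ edges with $y_e=-1$, which covers it.

Finally, introduce a variable $t_f$ for each face, with the equation
\[
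\tfrac12\sum_S\varphi_f(S)+t_f=0 .
\]
The absolute values of the coefficients of each $z_S$ sum to at most $2$. Each $t_f$ and each opposed $Y_A$ has a short column. The residues of the $z_S$ and $Y_A$ modulo $3$ are prescribed; choose those of the $t_f$ so that all equations hold modulo $3$.

Lemma \ref{round} gives a solution with $|z_S|\le5$, $|Y_A|\le2$ and $|t_f|\le2$. Thus $|\sum_S\varphi_f(S)|\le4$ for every $f$. By Lemma \ref{face}, the coloring of $K'$ extends into all its faces.
\end{proof}

The remaining two results use the following construction.

\begin{lem}\label{complete}
Let $t\ge4$. A simple embedded graph with no noncontractible cycle shorter than $t$ is a subgraph of a simple triangulation of the same surface with edge-width at least $t$. Its faces that are disks bounded by $3$-cycles can be kept.
\end{lem}

\begin{proof}
In the other faces, successively add paths of length at least $t$ with new internal vertices, until every face is a disk bounded by a cycle. Every new cycle contains a whole added path.

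Fill each nontriangular face with $t$ concentric copies of its boundary, triangulate the annuli between them, and cone off the innermost copy. A cycle shorter than $t$ either lies inside one such face or avoids all cone vertices. In the second case it retracts to a closed walk of no greater length in the previous graph. In both cases it is contractible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first assertion, delete parallel edges and apply Lemma \ref{complete}, so that $G$ is a simple triangulation. Clean it and apply Theorem \ref{main}. Restore the deleted vertices from the outside inward by Lemma \ref{ext}, one level of nested triangles at a time. Every triangle is a face at some step, so none is monochromatic.

For the second assertion, a bipartite subgraph contains at most two edges of each face. A spanning bipartite quadrangulation attains this bound.
\end{proof}

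\begin{proof}[Proof of Theorem \ref{lower}]
We use the random hypergraph construction that goes back to Erd\H os and Hajnal \cite{EH}. Let $t\ge4$ and $N=10\cdot700^t$. Choose $100N$ triples independently and uniformly from an $N$-set.

Under a fixed $2$-coloring, each triple is monochromatic with probability at least $1/5$. By Chernoff's inequality, the probability that some coloring has at most $10N$ monochromatic triples is at most $2^Ne^{-5N/2}$. The expected number of hypergraph cycles of length less than $t$ is at most $700^t$. So for some choice, deleting at most $N$ triples leaves a hypergraph of girth at least $t$ that is not $2$-colorable. Keep a component that is not $2$-colorable.

Replace each triple by a triangle. In the resulting simple graph, the only cycles shorter than $t$ are these triangles. Thickening the incidence graph embeds this graph in an orientable surface of Euler genus at most $300N$, with all these triangles as faces. By adding handles or crosscaps in another face, we obtain such an embedding in every surface of Euler genus $g>300N$.

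Lemma \ref{complete} now gives a triangulation of edge-width at least $t$ with no weak $2$-coloring. We can take $t=\Omega(\log g)$, and Proposition \ref{equiv} completes the proof.
\end{proof}

\section{Concluding remarks}

Theorems \ref{main} and \ref{lower} show that the least constant in Question \ref{Q} is $\Theta(\log g)$, for orientable and nonorientable surfaces alike. Our value of $C$ is very large. The least constants for the torus and the Klein bottle remain undetermined, and we have no analogue there of the exact description in Theorem \ref{pp}.

We have not treated spanning nonbipartite quadrangulations. For them large edge-width alone is not enough: in a $3$-colorable triangulation of the projective plane, all spanning quadrangulations are bipartite \cite{KT}. Noguchi \cite{No} proposed a characterization for that surface. More generally, one may ask which parities of noncontractible cycles are realized by the spanning quadrangulations of a given triangulation of large edge-width.

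\end{document}
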